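\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{ThK}{Kononova's Theorem}
\newtheorem*{ThE}{Edwards' Theorem}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}

\title[Uniqueness sets without angular density]{Uniqueness sets without angular density for spaces of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For sets with angular density that satisfy the Lindel\"of condition, Kononova determined when the critical uniqueness type equals the critical zero set type. We solve this problem for arbitrary discrete sets and all orders $\rho>0$. The criterion comes from a characterization of the entire functions of least type vanishing on a given set.

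We also find the exact range of the ratio of the two types, for regular sets of every order and for arbitrary sets of non-integer order.
\end{abstract}

\subjclass[2020]{Primary 30D15; Secondary 31A05}
\keywords{entire functions, uniqueness set, limit set, Jensen measure}
\maketitle

\section{Introduction and main results}

Fix an order $\rho>0$. The type of an entire function $F\not\equiv0$ is
$\limsup_{z\to\infty}|z|^{-\rho}\log|F(z)|$. Let $\Lambda\subset\C$ be a discrete set, whose points may have multiplicities, and let $n_\Lambda(r)$ count its points in $|z|\le r$. The {\bf critical uniqueness type} $\sigma_U(\Lambda)$ is the infimum of the types of the functions $F\not\equiv0$ vanishing on $\Lambda$. The {\bf critical zero set type} $\sigma_Z(\Lambda)$ is the same infimum over the functions whose zero set is exactly $\Lambda$.

Thus $\sigma_U\le\sigma_Z$, and it is classical that $\sigma_U<\infty$ if and only if $n_\Lambda(r)=O(r^\rho)$. A finite $\sigma_Z$ is attained. Indeed, by Hadamard's theorem only a factor $e^{cz^\rho}$, $\rho\in\mathbb N$, can affect the type, and the type is continuous in $c$ and tends to infinity with $|c|$. We ask when additional zeros can lower the type, and by how much.

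The set $\Lambda$ has {\bf angular density} $\Delta$ if the measures $r^{-\rho}\sum_{0<|\lambda|\le r}\delta_{\arg\lambda}$ converge weakly to $\Delta$ on $\mathbb T=\R/2\pi\mathbb Z$. Such a set is {\bf $\rho$-regular} if either $\rho\notin\mathbb N$, or the sums $\sum_{0<|\lambda|\le r}\lambda^{-\rho}$ converge (the Lindel\"of condition). We identify sets, functions and measures on $\mathbb T$ with their periodic lifts to $\R$. A closed set $M\subset\mathbb T$ is {\bf locally $\rho$-balanced} if $0\in\operatorname{conv}\{e^{i\rho t}:t\in M\cap I\}$ for some closed interval $I$ of length $2\pi/\rho$. Our starting point is \cite[Theorems 1.3 and 1.5]{K1}.

\begin{ThK}
Let $\Lambda$ be $\rho$-regular, and let $\widehat h$ be the indicator of a function with zero set $\Lambda$ and type $\sigma_Z(\Lambda)$. If $\rho\le1/2$, then $\sigma_U(\Lambda)=\sigma_Z(\Lambda)$. If $\rho>1/2$, this equality holds exactly when the set of maximum points of $\widehat h$ is locally $\rho$-balanced.
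\end{ThK}

Without regularity both assertions fail (Example 1 in Section \ref{sec-cor}). We will replace the indicator by Azarin's limit set \cite{Az}, and sets of directions by plane sets.

Let $F\not\equiv0$ have finite type $\sigma$ and vanish on $\Lambda$. The {\bf limit set} $\Fr(F,\Lambda)$ consists of the pairs $(u,\mu)$, with $u$ subharmonic in $\C$, such that for some $r_n\to\infty$
$$
r_n^{-\rho}\log|F(r_nz)|\to u\ \text{ in }L^1_{\rm loc},\qquad
r_n^{-\rho}\sum_{\lambda\in\Lambda}\delta_{\lambda/r_n}\to\mu\ \text{ vaguely}.
$$
Its two projections are denoted by $\Fr(F)$ and $\Fr(\Lambda)$. We write $\mu_u=\frac1{2\pi}\nabla^2u$ for the Riesz measure and put $\C^*=\C\setminus\{0\}$. Always $\mu\le\mu_u$ and $u\le\sigma|z|^\rho$. The {\bf contact set}
$$K_u=\{z\in\C^*:\ u(z)=\sigma|z|^\rho\}$$
is closed in $\C^*$.

Let $\mathcal V$ be the class of subharmonic functions $V\not\equiv0$ in $\C^*$ such that
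$$0\le V(z)\le C_V|z|^{-\rho},\qquad z\in\C^*.$$
{\it We call a closed subset $K$ of $\C^*$ {\bf balanced} if some $V\in\mathcal V$ is harmonic in $\C^*\setminus K$.}

For instance, the circle $|z|=R$ is balanced: take $V=\log^+(R/|z|)$.

\begin{theorem}\label{T1}
Let $\rho>0$, let $\Lambda$ be any discrete set with $\sigma_Z(\Lambda)<\infty$, and let $f$ have zero set $\Lambda$ and type $\sigma_Z(\Lambda)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\sigma_U(\Lambda)=\sigma_Z(\Lambda)$;
\item[(ii)] the set $K_u$ is balanced for at least one $u\in\Fr(f)$.
\end{enumerate}
\end{theorem}

For a $\rho$-regular set, the only limit function is $r^\rho\widehat h(\theta)$. We show in Section \ref{sec-cor} that a cone $\{\arg z\in M\}$ is balanced precisely when $M$ is locally $\rho$-balanced. So Theorem \ref{T1} contains Kononova's theorem.

Theorem \ref{T1} is in turn a special case of the next result, which also covers $\sigma_U<\sigma_Z\le\infty$. Let $d\mu_*=\frac{\rho^2}{2\pi}|z|^{\rho-2}dx\,dy$ be the Riesz measure of $|z|^\rho$, and let $A_R=\{1/R\le|z|\le R\}$.

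\begin{theorem}\label{T2}
Let $\rho>0$ and $n_\Lambda(r)=O(r^\rho)$.
\begin{enumerate}
\item[A.] Some entire function $F\not\equiv0$ of type $\sigma_U(\Lambda)$ vanishes on $\Lambda$.
\item[B.] A function $F\not\equiv0$ of finite type vanishing on $\Lambda$ has type $\sigma_U(\Lambda)$ if and only if there are $(u,\mu)\in\Fr(F,\Lambda)$ and $V\in\mathcal V$ such that $V$ is harmonic in $\C^*\setminus K_u$ and $V=0$ almost everywhere with respect to $\mu_u-\mu$.
\item[C.] We have, with the maxima attained,
$$
\sigma_U(\Lambda)=\max_{\mu\in\Fr(\Lambda)}\ \max_{V\in\mathcal V}\ \limsup_{R\to\infty}\frac{\int_{A_R}V\,d\mu}{\int_{A_R}V\,d\mu_*}.
$$
\end{enumerate}
\end{theorem}

Two lines of earlier work on irregular sets are close to ours. Azarin and Giner \cite{AG1,AG2} (see \cite[Chapter 6]{Az}) related the existence of multipliers to the existence of subharmonic minorants of functions such as $\sigma|z|^\rho-u$, $u\in\Fr(f)$. Periodic limit sets are studied further in \cite{ADP}. Khabibullin \cite{Kh1} described uniqueness sets by a family of inequalities indexed by all Jensen measures. His duality argument is the first step of our proof, and Part C is a form of that duality in which the extremum is attained. What we add is that the whole family can be replaced by one limit pair and one test function. This is why the answer in Theorem \ref{T1} depends only on the contact sets.

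We do not have a metric description of all balanced sets, but the theorems do give explicit answers. Here are two.

\begin{corollary}\label{C1}
Let $0<\rho<1$, $\Lambda\subset(0,\infty)$ and $0<\sigma_Z(\Lambda)<\infty$. Then $\sigma_U(\Lambda)=\sigma_Z(\Lambda)$ if and only if $\rho\le1/2$ and there are $r_n\to\infty$ such that
$$
\lim_{n\to\infty}\frac{n_\Lambda(tr_n)}{(tr_n)^\rho}=\frac{\sin\pi\rho}{\pi}\,\sigma_Z(\Lambda)\qquad\text{for all }t>0.
$$
\end{corollary}

Put $T_\rho=\{a\cos\rho t+b\sin\rho t:\ a,b\in\R\}$.

\begin{corollary}\label{C2}
Let $\Lambda$ have angular density $\Delta$, and let $h$ be any continuous solution on $\R$, periodic or not, of $h''+\rho^2h=2\pi\rho\Delta$. Then
\begin{equation}\label{locrad}
\sigma_U(\Lambda)=\max_{a\in\R}\ \min_{\tau\in T_\rho}\ \max_{a\le t\le a+2\pi/\rho}\bigl(h(t)+\tau(t)\bigr).
\end{equation}
\end{corollary}

Kononova has expressed $\sigma_U$ as a maximal local circumradius for regular sets \cite{K3}, and has removed the Lindel\"of condition for $\rho=1$ \cite{K2}. The new case of Corollary \ref{C2} is the remaining one: integer $\rho\ge2$ with $\int_{\mathbb T}e^{i\rho t}d\Delta\ne0$.

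We turn to the size of the gap. By \cite[Theorem 1.4]{K1}, regular sets with $\sigma_U<\sigma_Z$ exist for each $\rho>1/2$, $\rho\ne1$. The next theorem is the sharp form of that statement. Here $[\rho]$ and $\{\rho\}$ are the integer and fractional parts of $\rho$.

\begin{theorem}\label{T3}
As $\Lambda$ runs over the $\rho$-regular sets with $\sigma_U(\Lambda)>0$, the ratio $\sigma_Z(\Lambda)/\sigma_U(\Lambda)$ takes exactly the values in $[1,C_\rho]$, where
$$
C_\rho=\begin{cases}
1+[\rho]/|\sin\pi\rho|,&0<\{\rho\}\le1/2,\\[2pt]
(1+[\rho])/|\sin\pi\rho|,&1/2\le\{\rho\}<1,\\[2pt]
(\rho+1)/2,&\rho=1,3,5,\dots,\\[2pt]
2/\sqrt3,&\rho=2,\\[2pt]
1+\dfrac{(\rho-2)^2}{2\sqrt{(\rho-1)(\rho-3)}},&\rho=4,6,8,\dots
\end{cases}
$$
\end{theorem}

For arbitrary sets of integer order the ratio can be infinite, by Lindel\"of's theorem. For $\rho\notin\mathbb N$ put $E(w)=(1-w)\exp\sum_{1\le j\le[\rho]}w^j/j$ and
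$$B_\rho=\int_{\C^*}\log^+|E(1/z)|\,d\mu_*(z).$$

\begin{theorem}\label{T4}
Let $\rho\notin\mathbb N$. As $\Lambda$ runs over all discrete sets with $0<\sigma_U(\Lambda)<\infty$, the ratio $\sigma_Z(\Lambda)/\sigma_U(\Lambda)$ takes exactly the values in $[1,B_\rho]$. For $\rho<1$ we have $B_\rho=\Gamma(1-\rho)/\Gamma(1-\rho/2)^2$.
\end{theorem}

The upper bound in Theorem \ref{T4} goes back to Khabibullin \cite{Kh2}; see also \cite{BS}. Our contribution there is that it is attained.

Section \ref{sec-exp} contains an application to exponential systems in convex domains.

\section{Three lemmas on subharmonic functions}

We use two standard facts \cite[Sect.~3.2]{H1}.
\begin{itemize}
\item[(S1)] A sequence of subharmonic functions in a domain that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function.
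\item[(S2)] Let $u_n\to u$ in $L^1_{\rm loc}$, all functions being subharmonic. Then the $u_n$ are locally uniformly bounded above, $\nabla u_n\to\nabla u$ in $L^1_{\rm loc}$, and $\mu_{u_n}\to\mu_u$ vaguely. Also, $\limsup\max_X(u_n-\varphi)\le\max_X(u-\varphi)$ for compact $X$ and continuous $\varphi$.
\end{itemize}

Let $\mathcal U$ be the class of subharmonic functions in $\C$ with $u(0)=0$ and $u\le C_u|z|^\rho$. It contains $\Fr(F)$. The set $\Fr(F,\Lambda)$ is compact and invariant under the maps $(u,\mu)\mapsto(s^{-\rho}u(s\,\cdot),s^{-\rho}\mu(s\,\cdot))$, $s>0$, and every sequence $r_n\to\infty$ has a subsequence producing a limit pair \cite[Chapter 3]{Az}. Applying (S1) and (S2) to the functions $r^{-\rho}u(r\,\cdot)$, we get
\begin{equation}\label{apriori}
\mu_u(\{|z|\le2r\})+\int_{r\le|z|\le2r}\Bigl(\frac{|u|}{|z|^2}+\frac{|\nabla u|}{|z|}\Bigr)dx\,dy\le C(u)\,r^\rho .
\end{equation}
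This holds for all $r>0$ if $u\in\mathcal U$, and for $r\ge1$ if $u=\log|F|$ with $F$ of finite type.

Let $u\not\equiv-\infty$ and $V\ge0$ be subharmonic in $\C^*$, and let $0\le\chi\in C_c^\infty(\C^*)$. Then
\begin{equation}\label{green}
\int\chi u\,d\mu_V-\int\chi V\,d\mu_u=\frac1{2\pi}\int V\,(2\nabla\chi\cdot\nabla u+u\nabla^2\chi)\,dx\,dy .
\end{equation}
For smooth $u$ this is the definition of $\mu_V$. In general, apply it to $u*\phi_\eta$, where $\phi_\eta$ is a radial mollifier, and let $\eta\to0$. We have $u*\phi_\eta\downarrow u$, the function $V$ is locally bounded, and $(\chi V)*\phi_\eta\to\chi V$ boundedly at every point. So each term converges. In particular, $u$ is locally $\mu_V$-integrable.

Fix a smooth $\zeta_0:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $V\in\mathcal V$ and $R>1$ put
$$\chi_R(z)=\zeta_0(|z|/R)\,\zeta_0\bigl(1/(R|z|)\bigr),\qquad I_R=\int_{A_R}V\,d\mu_* .$$
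For each fixed $c>1$ we have, as $R\to\infty$,
\begin{equation}\label{ends}
\sup\bigl\{|z|^\rho V(z):\ |z|\in[R/c,cR]\cup[1/(cR),c/R]\bigr\}=o(I_R).
\end{equation}
This is clear if $I_R\to\infty$. Otherwise $0<\int V\,d\mu_*<\infty$, and the sub-mean value inequality gives
$|z|^\rho V(z)\le C\int_{|w-z|<|z|/2}V\,d\mu_*\to0$ as $z\to0$ or $z\to\infty$.

\begin{lemma}\label{L1}
If $u\in\mathcal U$ and $V\in\mathcal V$, then
$$\int\chi_Ru\,d\mu_V=\int_{A_R}V\,d\mu_u+o(I_R),\qquad R\to\infty .$$
In particular, $\int\chi_R|z|^\rho d\mu_V=(1+o(1))I_R$.
\end{lemma}

\begin{proof}
Use \eqref{green} with $\chi=\chi_R$. Its right-hand side and the difference $\int\chi_RV\,d\mu_u-\int_{A_R}V\,d\mu_u$ are integrals over the annuli $R\le|z|\le2R$ and $1/(2R)\le|z|\le1/R$. There $|\nabla\chi_R|\le C/|z|$ and $|\nabla^2\chi_R|\le C/|z|^2$. So both quantities are $o(I_R)$ by \eqref{apriori} and \eqref{ends}.
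\end{proof}

From now on $\Psi(z)=|z|^\rho H(\arg z)$, where $H$ is a real continuous function on $\mathbb T$. For $u,V$ as in \eqref{green} and a measure $0\le\mu\le\mu_u$, define the {\bf defect} as the signed measure
$$D(u,\mu,V)=(\Psi-u)\,\mu_V+V\,(\mu_u-\mu)\qquad\text{on }\C^*.$$
If $u\le\Psi$, both terms are non-negative. The defect then vanishes if and only if $V$ is harmonic outside $\{u=\Psi\}$ and $V=0$ almost everywhere with respect to $\mu_u-\mu$.

\begin{lemma}\label{L2}
Consider such triples with $u_n\to u$ and $V_n\to V$ in $L^1_{\rm loc}(\C^*)$, and $\mu_n\to\mu$ vaguely. Then for $0\le\chi\in C^\infty_c(\C^*)$,
$$\int\chi\,dD(u,\mu,V)\le\liminf_{n\to\infty}\int\chi\,dD(u_n,\mu_n,V_n).$$
\end{lemma}

\begin{proof}
Write $D=\Psi\mu_V-(u\mu_V-V\mu_u)-V\mu$. The integrals of $\chi$ against the first two terms converge, by (S2) and \eqref{green}. For the third, note that $V_n\le V_n*\phi_\eta$, and that $V_n*\phi_\eta\to V*\phi_\eta$ uniformly on the support of $\chi$. Hence
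$$\limsup_{n\to\infty}\int\chi V_n\,d\mu_n\le\int\chi\,(V*\phi_\eta)\,d\mu .$$
The right-hand side decreases to $\int\chi V\,d\mu$ as $\eta\to0$.
\end{proof}

\begin{lemma}\label{L3}
Let $L\not\equiv0$ be entire, let $v\not\equiv-\infty$ be subharmonic in $\C$, and let $v+\log|L|\le\Psi+o(|z|^\rho)$ almost everywhere as $z\to\infty$. Then $\log|gL|\le\Psi+o(|z|^\rho)$ for some entire $g\not\equiv0$.
\end{lemma}

\begin{proof}
By the H\"ormander--Bombieri theorem \cite[Sect.~4.4]{H2}, there is an entire $g\not\equiv0$ with $\int|g|^2e^{-2v}(1+|z|^2)^{-3}dx\,dy<\infty$. Hence $|gL|^2e^{-2\Psi-\eps|z|^\rho}$ is integrable for every $\eps>0$. Apply the sub-mean value inequality to $|gL|^2$ on the unit disk centered at $z$. The oscillation of $\Psi$ on this disk is $o(|z|^\rho)$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

The main work is in the following statement.

\begin{proposition}\label{P}
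Let an entire function $F\not\equiv0$ vanish on $\Lambda$ and satisfy $\log|F|\le\Psi+o(|z|^\rho)$. The following are equivalent:
\begin{enumerate}
\item[(a)] there is no entire $F_1\not\equiv0$ vanishing on $\Lambda$ such that $\log|F_1|\le\Psi-\delta|z|^\rho+O(1)$ for some $\delta>0$;
\item[(b)] $D(u,\mu,V)=0$ for some $(u,\mu)\in\Fr(F,\Lambda)$ and $V\in\mathcal V$.
\end{enumerate}
\end{proposition}

A {\bf Jensen measure} is a compactly supported probability measure $\omega$ such that $v(0)\le\int v\,d\omega$ for all subharmonic $v$ in $\C$. We need the following case of a duality theorem \cite[Chapter 1]{Ga}.

\begin{ThE}
Let $X$ be a closed disk centered at $0$, and let $\varphi:X\to(-\infty,+\infty]$ be lower semicontinuous. The infimum of $\int\varphi\,d\omega$ over the Jensen measures supported in $X$ equals the supremum of $v(0)$ over the continuous subharmonic functions $v$ in $\C$ with $v\le\varphi$ on $X$.
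\end{ThE}

\begin{proof}[Proof of Proposition \ref{P}]
{\it (b)$\Rightarrow$(a).} Suppose that $F_1$ exists. Along a subsequence of the radii defining $(u,\mu)$, it has a limit function $u_1\in\mathcal U$. Then $u_1\le\Psi-\delta|z|^\rho$ and $\mu_{u_1}\ge\mu$. By (b) and Lemma \ref{L1},
\begin{align*}
\int\chi_R\Psi\,d\mu_V&=\int\chi_Ru\,d\mu_V=\int_{A_R}V\,d\mu+o(I_R)\le\int_{A_R}V\,d\mu_{u_1}+o(I_R)\\
&=\int\chi_Ru_1\,d\mu_V+o(I_R)\le\int\chi_R\Psi\,d\mu_V-\delta I_R+o(I_R),
\end{align*}
which is impossible.

{\it (a)$\Rightarrow$(b).} A factor $cz^k$ affects neither condition, so we assume that $0\notin\Lambda$ and $F(0)=1$. Write $F=LG$, where $L$ and $G$ are entire, $L$ has zero set $\Lambda$, and $L(0)=G(0)=1$.

\smallskip
{\bf Step 1: Jensen measures with small defect.} Put
$$\varphi_n=\Psi-|z|^\rho/n-\log|L|.$$
We claim that $\int\varphi_n\,d\omega_n\le-n$ for some Jensen measure $\omega_n$. Otherwise Edwards' theorem gives, for every $R$, a subharmonic function $v_R$ with $v_R(0)\ge-n-1$ and $v_R\le\varphi_n$ in $|z|\le R$. As $R\to\infty$, these functions are locally uniformly bounded above, by the maximum principle on circles avoiding $\Lambda$. By (S1), there is a subharmonic $v\not\equiv-\infty$ in $\C$ with $v\le\varphi_n$ almost everywhere. Now Lemma \ref{L3}, applied to $\Psi-|z|^\rho/n$, contradicts (a).

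The potential
$$P_n(z)=\int\log|1-w/z|\,d\omega_n(w)$$
is subharmonic in $\C^*$, with Riesz measure $\omega_n$ there. It is non-negative because $\omega_n$ is a Jensen measure, and it vanishes for large $|z|$. Factoring out the zeros of $G$ in a large disk, we find
$$\int\log|G|\,d\omega_n=\sum_{G(\lambda)=0}P_n(\lambda).$$
Put $m_n=\int|z|^\rho d\omega_n$. It follows that the finite signed measure
$$D_n=(\Psi-\log|F|)\,\omega_n+\sum_{G(\lambda)=0}P_n(\lambda)\delta_\lambda$$
has total mass $\int(\Psi-\log|L|)\,d\omega_n\le m_n/n-n$. For every $\eps>0$, its negative part is at most $(\eps|z|^\rho+C_\eps)\,\omega_n$. Hence
$$0\le D_n^+(\C)\le(\eps+1/n)m_n+C_\eps-n .$$
Therefore $m_n\to\infty$ and $D_n^+(\C)=o(m_n)$.

\smallskip
{\bf Step 2: choice of a scale.} The measure
$$\beta_n=D_n^++|z|^\rho\,\mathbf 1_{\{|z|^\rho\le\sqrt{m_n}\}}\,\omega_n$$
has mass at most $\eta_nm_n$, where $0<\eta_n\to0$. Fix a large $n$. For $j\in\mathbb Z$ put
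$$S_j=\{e^j\le|z|<e^{j+1}\},\qquad a_j=\int_{S_j}|z|^\rho d\omega_n,\qquad b_j=\beta_n(S_j)/\eta_n .$$
Since $\sum b_j\le\sum a_j=m_n$ and $\sum_{k\in\mathbb Z}(1+k^2)^{-1}<4$, we have
$$\sum_j\sum_k\frac{a_{j+k}+b_{j+k}}{1+k^2}<8\sum_ja_j .$$
So there is an index $j=j(n)$ with $a_j>0$ and
\begin{equation}\label{select}
a_{j+k}+b_{j+k}\le8(1+k^2)\,a_j\qquad\text{for all }k\in\mathbb Z .
\end{equation}
Put $r_n=e^j$. If $S_j$ were contained in $\{|z|^\rho\le\sqrt{m_n}\}$, we would have $b_j\ge a_j/\eta_n$, contrary to \eqref{select}. Hence $r_n\to\infty$. Define
$$u_n(z)=\frac{\log|F(r_nz)|}{r_n^{\rho}},\qquad \mu_n=\frac1{r_n^{\rho}}\sum_{\lambda\in\Lambda}\delta_{\lambda/r_n},\qquad V_n(z)=\frac{r_n^\rho}{a_j}P_n(r_nz).$$
Then $D(u_n,\mu_n,V_n)(X)=D_n(r_nX)/a_j$ for $X\subset\C^*$, and $\int_{S_k}|z|^\rho d\mu_{V_n}=a_{j+k}/a_j$. By \eqref{select},
\begin{gather}
D(u_n,\mu_n,V_n)^+(S_k)\le8\eta_n(1+k^2),\label{small}\\
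\mu_{V_n}(S_k)\le8(1+k^2)e^{-k\rho},\qquad \mu_{V_n}(S_0)\ge e^{-\rho}.\label{mass}
\end{gather}
The mean of $V_n$ over $|z|=r$ equals $\int\log^+(|w|/r)\,d\mu_{V_n}(w)$. By \eqref{mass}, it is at most $Cr^{-\rho}(1+\log^2r)$, where $C$ depends only on $\rho$. Since $V_n\ge0$, the sub-mean value inequality gives
\begin{equation}\label{loggrowth}
0\le V_n(z)\le C'|z|^{-\rho}(1+\log^2|z|).
\end{equation}

Pass to a subsequence along which $V_n\to V$ and $(u_n,\mu_n)\to(u,\mu)\in\Fr(F,\Lambda)$. The function $V$ satisfies \eqref{loggrowth}, and $V\not\equiv0$ because $\mu_V(\overline{S_0})\ge e^{-\rho}$. By \eqref{small} and Lemma \ref{L2}, $D(u,\mu,V)\le0$. As $u\le\Psi$, we conclude that $D(u,\mu,V)=0$.

\smallskip
{\bf Step 3: removal of the logarithm.} We rescale once more, in the manner of P\'olya peaks. Put $Q(r)=r^\rho\max_{|z|=r}V$. By \eqref{loggrowth}, for each $k\in\mathbb N$ the function $Q(r)e^{-|\log r|/k}$ attains a positive maximum at some point $s_k$. The functions $\widetilde V_k(z)=s_k^\rho V(s_kz)/Q(s_k)$ satisfy
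$$0\le\widetilde V_k(z)\le|z|^{-\rho}e^{|\log|z||/k},\qquad\max_{|z|=1}\widetilde V_k=1 .$$
The triples $(s_k^{-\rho}u(s_k\,\cdot),s_k^{-\rho}\mu(s_k\,\cdot),\widetilde V_k)$ have zero defect. A subsequence converges to a triple $(\widetilde u,\widetilde\mu,\widetilde V)$ with $(\widetilde u,\widetilde\mu)\in\Fr(F,\Lambda)$ and $0\le\widetilde V\le|z|^{-\rho}$. By (S2), $\max_{|z|=1}\widetilde V\ge1$, so $\widetilde V\in\mathcal V$. Finally, $D(\widetilde u,\widetilde\mu,\widetilde V)=0$ by Lemma \ref{L2}.
\end{proof}

We now prove Theorem \ref{T2}. Put $\sigma=\sigma_U(\Lambda)$.

\smallskip
\paragraph{\bf Part A} Choose $F_n\not\equiv0$ of type at most $\sigma+1/n$ vanishing on $\Lambda$. Let $U_n=\log|F_n|$, and let $c_n=C(U_n)$ be the constant in \eqref{apriori}. Choose $R_n>e$ such that
$$R_{n+1}>2R_n^2,\qquad \log R_n\ge n(c_n+c_{n+1}),$$
and $\max(U_n,U_{n+1})\le(\sigma+2/n)|z|^\rho$ for $|z|\ge R_n$. Put $\theta_n(z)=\zeta_0(\log|z|/\log R_n)$. Define $U=U_1$ in $|z|\le R_1$, and
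$$U=\theta_nU_n+(1-\theta_n)U_{n+1}\qquad\text{in }R_n\le|z|\le R_{n+1}.$$
Then $U\le(\sigma+o(1))|z|^\rho$ and $\frac1{2\pi}\nabla^2U\ge\sum_\Lambda\delta_\lambda-\nu$, where
$$d\nu=\frac1{2\pi}\sum_n\bigl|2\nabla\theta_n\cdot\nabla(U_n-U_{n+1})+(U_n-U_{n+1})\nabla^2\theta_n\bigr|\,dx\,dy .$$
The $n$-th term is supported in $R_n\le|z|\le R_n^2$, and $|z||\nabla\theta_n|+|z|^2|\nabla^2\theta_n|\le C/\log R_n$. By \eqref{apriori}, its mass in $r\le|z|\le2r$ is at most $Cr^\rho/n$. Hence $\nu(\{|z|\le r\})=o(r^\rho)$.

Take an integer $N>\rho$. The function $v_0(z)=\int\log|1-(z/w)^N|\,d\nu(w)$ is subharmonic, $\mu_{v_0}\ge\nu$, and
$$v_0(z)\le\int\log(1+|z/w|^N)\,d\nu(w)=o(|z|^\rho).$$
Let $L$ be an entire function with zero set $\Lambda$. Then $U+v_0-\log|L|$ has a non-negative Laplacian, so it agrees almost everywhere with a subharmonic function. Lemma \ref{L3} gives a non-zero multiple of $L$ of type at most $\sigma$.

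\smallskip
\paragraph{\bf Part B} This is Proposition \ref{P} with $H$ constant and equal to the type of $F$.

\smallskip
\paragraph{\bf Part C} Take $F$ from Part A. Each $\mu\in\Fr(\Lambda)$ belongs to a pair $(u,\mu)\in\Fr(F,\Lambda)$. For every $V\in\mathcal V$, Lemma \ref{L1} gives
$$\int_{A_R}V\,d\mu\le\int_{A_R}V\,d\mu_u=\int\chi_Ru\,d\mu_V+o(I_R)\le\sigma I_R+o(I_R).$$
For the triple given by Part B, both inequalities are equalities. This proves Theorem \ref{T2}.\hfill$\Box$

\smallskip
To obtain Theorem \ref{T1}, apply Part B to $F=f$. Every limit pair then has $\mu=\mu_u$, so the only requirement on $V$ is harmonicity outside $K_u$.\hfill$\Box$

\section{Proofs of Corollaries \ref{C1} and \ref{C2}}\label{sec-cor}

We begin with two observations.

{\it A countable set is not balanced.} The Riesz measure of a locally bounded function has no atoms. So $V$ would be harmonic and non-negative in $\C^*$, hence constant, hence zero.

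{\it The ray $(-\infty,0)$ is balanced if and only if $\rho\le1/2$.} For $\rho\le1/2$, take $V=r^{-\rho}\cos\rho\theta$, $|\theta|\le\pi$. Conversely, by Harnack's inequality, a positive harmonic function in the slit plane satisfies $V(x)\ge V(1)x^{-1/2}$ for $x\ge1$.

\begin{proof}[Proof of Corollary \ref{C1}]
Let $f(z)=\prod(1-z/\lambda)$ and $\sigma=\sigma_Z(\Lambda)$. Since $n_\Lambda(t)\le Ct^\rho$ and $\rho<1$, the limit functions of $f$ are
$$u(z)=\int_0^\infty\log|1-z/t|\,d\mu(t),\qquad\mu\in\Fr(\Lambda).$$
If $\mu=0$, then $K_u$ is empty. Otherwise $u(z)<u(-|z|)$ for $z\notin(-\infty,0]$, so $K_u\subset(-\infty,0)$. The function $u(-x)-\sigma x^\rho$ is real analytic for $x>0$. Therefore $K_u$ is either countable or the whole ray.

The second case occurs if and only if $\int d\mu(t)/(x+t)=\sigma\rho x^{\rho-1}$ for all $x>0$. By uniqueness for the Stieltjes transform, this means $\mu([0,t])=\frac{\sin\pi\rho}{\pi}\sigma t^\rho$. Now apply Theorem \ref{T1} and the two observations.
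\end{proof}

\paragraph{\bf Example 1.} Let $0<\rho<1$, and let $\Lambda$ consist of the points $k!\,e^{ik}$, $k\in\mathbb N$, with multiplicities $[(k!)^\rho]$. The limit functions of $\prod(1-z/\lambda)$ are $0$ and $|a|^\rho\log|1-z/a|$, $a\in\C^*$. The indicator, which is their upper envelope on the unit circle, is constant. So its set of maximum points is locally $\rho$-balanced. But all the sets $K_u$ are finite, and hence $\sigma_U(\Lambda)<\sigma_Z(\Lambda)$.

\medskip
Write $\mathcal Lg=(g''+\rho^2g)/(2\pi\rho)$. A continuous function $g$ is {\bf $\rho$-trigonometrically convex} when $\mathcal Lg\ge0$; see \cite[Chapter I]{Le}. Let $\mathcal G$ be the set of such functions on $\mathbb T$ with $g\ge0$ and $\frac\rho{2\pi}\int_{\mathbb T}g\,dt=1$. The last condition says that $\mathcal Lg$ has mass $1$. The set $\mathcal G$ is convex and uniformly Lipschitz, and it is compact in $C(\mathbb T)$.

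\begin{proof}[Proof of Corollary \ref{C2}]
The only measure in $\Fr(\Lambda)$ is $d\mu=\rho r^{\rho-1}dr\,d\Delta(\theta)$. We first show that
\begin{equation}\label{dual}
\sigma_U(\Lambda)=\max_{g\in\mathcal G}\int_{\mathbb T}g\,d\Delta .
\end{equation}
The inequality $\ge$, which goes back to Grishin and Sodin \cite{GS}, follows from Theorem \ref{T2}C with $V=r^{-\rho}g(\theta)$. For the converse, take $V\in\mathcal V$ and form the subharmonic functions
$$V^R(z)=\frac\rho{I_R}\int_{1/R}^RV(tz)\,t^{\rho-1}dt .$$
They satisfy
$$\frac\rho{2\pi}\int_{\mathbb T}V^R(e^{i\theta})\,d\theta=1,\qquad\int_{\mathbb T}V^R(e^{i\theta})\,d\Delta=\frac1{I_R}\int_{A_R}V\,d\mu .$$
By \eqref{ends}, $s^\rho V^R(sz)-V^R(z)\to0$ locally uniformly in $s>0$ and $z\in\C^*$. So the $V^R$ are bounded in $L^1_{\rm loc}$, and every sequence $R\to\infty$ has a subsequence along which $V^R\to r^{-\rho}g(\theta)$ with $g\in\mathcal G$. Along it, $V^R(e^{i\theta})\le g(\theta)+o(1)$ uniformly, by (S2). This proves \eqref{dual}.

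For a compactly supported measure $p$ on $\R$ with $\int e^{i\rho t}dp=0$, put
$$g_p(t)=2\pi\int_{s<t}\sin\rho(t-s)\,dp(s)=2\pi\int_{s>t}\sin\rho(s-t)\,dp(s).$$
This function is Lipschitz, vanishes outside the convex hull of the support of $p$, and satisfies $\mathcal Lg_p=p$. Let $\widetilde g_p(t)=\sum_jg_p(t+2\pi j)$.

Call $p$ {\it local} if, in addition, it is a probability measure on an interval of length $2\pi/\rho$. The two formulas then show that $g_p\ge0$ on the two halves of the interval. Thus $\widetilde g_p\in\mathcal G$, and integration by parts gives $\int h\,dp=\int_{\mathbb T}\widetilde g_p\,d\Delta$. By the minimax theorem, the right-hand side of \eqref{locrad} is the supremum of $\int h\,dp$ over local $p$. In view of \eqref{dual}, it remains to prove that {\it every extreme point $g$ of $\mathcal G$ equals $\widetilde g_p$ for some local $p$.}

Let $J\subset\R$ be a component of $\{g>0\}$, and let $Y=\overline J\cap\operatorname{supp}\mathcal Lg$. Suppose that an open interval $I$, with $\overline I\subset J$ and $|I|<2\pi$, contains four points of $Y$. Then there is a bounded real $\psi$ such that the measure $\nu=\psi\,\mathcal Lg|_I$ is non-zero and annihilates $1$, $\cos\rho t$ and $\sin\rho t$. For small $\eps$ we get $g\pm\eps\widetilde g_\nu\in\mathcal G$, a contradiction.

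Since either $J=\R$ or $|J|\le2\pi$, the set $Y$ is locally finite. On each component of $J\setminus Y$, the function $g$ is a positive element of $T_\rho$, so the component has length at most $\pi/\rho$. If $J\ne\R$, then $|J|\ge\pi/\rho$ by trigonometric convexity. In that case $g$ has non-zero derivatives at the endpoints from inside $J$, and since $g\ge0$, the endpoints are atoms of $\mathcal Lg$. So all points of $Y$ are atoms.

Let $\alpha$ be the left endpoint of $J$, or any point of $Y$ if $J=\R$. Let $\beta\le\alpha+\pi/\rho\le\gamma$ be the points of $Y$ nearest to $\alpha+\pi/\rho$ on each side. The numbers $\beta-\alpha$, $\gamma-\beta$ and $\alpha+2\pi/\rho-\gamma$ lie in $[0,\pi/\rho]$. Hence $\{\alpha,\beta,\gamma\}$ carries a local measure $p$. By the previous paragraph, $\widetilde g_p\le Cg$ and $\mathcal L\widetilde g_p\le C\mathcal Lg$. Therefore $g-\eps\widetilde g_p\in(1-\eps)\mathcal G$ for small $\eps$, and extremality gives $g=\widetilde g_p$.
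\end{proof}

\begin{rem}
This proof also identifies the balanced cones. A closed set $M\subset\mathbb T$ is locally $\rho$-balanced exactly when it carries a local measure $p$. In that case $r^{-\rho}\widetilde g_p(\theta)$ is harmonic outside $\{\arg z\in M\}$. Conversely, if $V\in\mathcal V$ is harmonic outside this cone, averaging gives $g\in\mathcal G$ with $\operatorname{supp}\mathcal Lg\subset M$. Such functions form a closed face of $\mathcal G$, and this face contains an extreme point $\widetilde g_p$.
\end{rem}

\section{Proof of Theorem \ref{T3}}\label{sec-reg}

Let $\Lambda_t$, $t>0$, be a $\rho$-regular set with angular density $\frac{t\rho}{2\pi}d\theta$. It is the zero set of a function of completely regular growth with constant indicator $t$. Multiplication by this function adds $t$ to the type \cite[Chapter III]{Le}. Hence, for any $\Lambda$,
\begin{equation}\label{shift}
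\sigma_U(\Lambda\cup\Lambda_t)=\sigma_U(\Lambda)+t,\qquad\sigma_Z(\Lambda\cup\Lambda_t)=\sigma_Z(\Lambda)+t ,
\end{equation}
where multiplicities are added. So the ratio $1$ occurs, and together with any ratio, all smaller ratios above $1$ occur. In Theorems \ref{T3} and \ref{T4} it is therefore enough to find the maximal ratio.

Let $\mathcal P$ be the set of probability measures on $\mathbb T$, subject to $\int e^{i\rho t}dp=0$ if $\rho\in\mathbb N$. For $p\in\mathcal P$, the equation $\mathcal Lk=p$ has a solution on $\mathbb T$. It is unique if $\rho\notin\mathbb N$, and unique modulo $T_\rho$ otherwise. Put
$$\mathcal N(p)=\min\Bigl\{\frac\rho{2\pi}\int_{\mathbb T}k^+dt:\ \mathcal Lk=p\Bigr\}.$$

Let $\Lambda$ be $\rho$-regular with angular density $\Delta$, and let $\mathcal Lh=\Delta$ on $\mathbb T$. By \cite[Theorems 1.1 and 1.2]{K1},
$$\sigma_Z(\Lambda)=\max_{p\in\mathcal P}\int h\,dp .$$
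For $\rho\notin\mathbb N$ the maximum is attained at a point mass. For $\rho\in\mathbb N$, by Carath\'eodory's theorem, it is attained at a measure with two or three atoms $t_j$ for which the points $e^{i\rho t_j}$ are distinct. Call these measures {\it elementary}. The function $k^+=\max(k,0)$ is $\rho$-trigonometrically convex. So for a maximizing $p$ and a minimizing $k$, \eqref{dual} gives
$$\sigma_Z(\Lambda)=\int k\,d\Delta\le\int k^+d\Delta\le\mathcal N(p)\,\sigma_U(\Lambda).$$

Conversely, take any $p\in\mathcal P$ and a minimizing $k$. Choose $\psi$ with $\mathbf 1_{\{k>0\}}\le\psi\le\mathbf 1_{\{k\ge0\}}$. For $\rho\in\mathbb N$ we can also require $\int\psi e^{i\rho t}dt=0$. Indeed, these moments form a compact convex set. It contains $0$ because, for every $\tau\in T_\rho$,
$$\max_\psi\int\psi\tau\,dt=\frac{d}{d\eps}\Big|_{\eps=0+}\int(k+\eps\tau)^+dt\ge0 .$$
There is a $\rho$-regular set $\Lambda$ with angular density $\Delta=\frac\rho{2\pi}\psi\,dt$ \cite[Chapter II, Sect.~4]{Le}. For it, $0<\sigma_U\le1$ by \eqref{dual}, while $\sigma_Z\ge\int k\,d\Delta=\mathcal N(p)$.

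It remains to show that the maximum of $\mathcal N(p)$ over elementary $p$ is $C_\rho$.

\smallskip
\paragraph{\bf Non-integer order} We may take $p=\delta_\pi$, so that $k(t)=\pi\cos\rho t/\sin\pi\rho$ for $|t|\le\pi$. If $n$ is an integer nearest to $\rho$, then
$$\frac\rho{2\pi}\int k\,dt=1,\qquad\frac\rho{2\pi}\int|k|\,dt=\frac{\int_0^{\pi\rho}|\cos s|\,ds}{|\sin\pi\rho|}=\frac{2n+\sin\pi(\rho-n)}{|\sin\pi\rho|}.$$
The half-sum of these numbers is $\mathcal N(p)$, and it equals $C_\rho$.

\smallskip
\paragraph{\bf Integer order} Here we need a lemma on triangles. Write $\langle a,b\rangle=\operatorname{Re}a\overline b$.

\begin{lemma}\label{L4}
Let $a_1,a_2,a_3$ be the vertices of a possibly degenerate triangle of perimeter $1$, and let $q_1,q_2,q_3$ be non-negative integers with sum $N$. The largest possible value of
$$\Phi(a,q)=2\min_{c\in\C}\sum_jq_j|a_j-c|$$
is $\Phi_N$, where $\Phi_0=\Phi_1=0$, and $\Phi_{2d}=d$, $\Phi_{2d+1}=2d^2/\sqrt{4d^2-1}$ for $d\ge1$.
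\end{lemma}

\begin{proof}
The case $N\le1$ is trivial. Let $N\ge2$ and $d=[N/2]$. At a minimum point $c$ the subdifferential contains $0$. So there are vectors $w_j$ with $|w_j|\le q_j$, $\sum w_j=0$ and $\langle w_j,a_j-c\rangle=q_j|a_j-c|$. Write $w_j=b_j-b_{j+1}$ cyclically, in such a way that the smallest disk containing the points $b_j$ is $\{|z|\le R\}$. Then
$$\Phi(a,q)=2\sum\langle w_j,a_j\rangle=2\sum\langle b_j,a_j-a_{j-1}\rangle\le2R .$$
Let $x\ge y\ge z$ be the sides of the triangle $b_1b_2b_3$, and let $P=x+y+z$. Then $P\le N$, and $x\le d$ because $|w_j|\le\min(q_j,N-q_j)$.

If this triangle is not acute, then $2R=x\le d\le\Phi_N$. If it is acute, let $\alpha$ be its largest angle and put $\xi=P/x\in(2,3]$. From $(x-y)(x-z)\ge0$ we get $yz\ge x(P-2x)$, and so
$$\frac12<\cos^2\frac\alpha2=\frac{P(P-2x)}{4yz}\le\frac\xi4 .$$
Therefore
$$2R=\frac x{\sin\alpha}\le\frac{2\min(d,N/\xi)}{\sqrt{\xi(4-\xi)}}.$$
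On $[2,3]$ the function $\xi(4-\xi)$ decreases and $\xi^3(4-\xi)$ increases. So the right-hand side is largest at $\xi=N/d$, where it equals $\Phi_N$.

For $N=2d$, equality holds for a segment of length $1/2$ with weight $d$ at each end. For $N=2d+1$, put $s=\sqrt{4d^2-1}$ and $t=2s/(s^2-1)$. Take the vertices $-1,1,it$ with weights $d,d,1$. The vectors $(-s-i)/2$, $(s-i)/2$, $i$ have lengths $d,d,1$ and sum $0$. Pairing them with $a_j-c$ gives $\sum q_j|a_j-c|\ge s+t$ for all $c$. The perimeter is $4s^2/(s^2-1)$. After scaling it to $1$, we get $\Phi\ge(s^2+1)/(2s)=\Phi_N$.
\end{proof}

Let $p=\sum_{j=1}^\ell p_j\delta_{t_j}$ be elementary. Put $s_j=\rho t_j$, ordered so that $s_1<\dots<s_\ell<s_{\ell+1}=s_1+2\pi\rho$. Write $k(t)=2\pi\kappa(\rho t)$. Then $\kappa''+\kappa=\sum p_j\delta_{s_j}$ on $\R/2\pi\rho\mathbb Z$, and
$$\frac\rho{2\pi}\int_{\mathbb T}k^+dt=\int_0^{2\pi\rho}\kappa^+ds .$$
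On $[s_j,s_{j+1}]$ we have $\kappa(s)=\langle a_j,e^{is}\rangle$, where $a_j-a_{j-1}=ip_je^{is_j}$. So the $a_j$ are the vertices of a triangle or a segment $\Pi$ of perimeter $1$. Changing $k$ by an element of $T_\rho$ translates $\Pi$. The integral of $\langle a_j,e^{is}\rangle^+$ over a full period is $2|a_j|$.

Write $s_{j+1}-s_j=2\pi q_j+\vartheta_j$, with integers $q_j\ge0$ and $0<\vartheta_j<2\pi$. There are two cases.

{\it Case 1: $\sum\vartheta_j=2\pi$.} Then $\sum q_j=\rho-1$. Remove $q_j$ full periods from the $j$-th interval. What remains of $\kappa$ is the support function $\kappa_0$ of $\Pi$, whose integral is the perimeter $1$. Hence
$$\int\kappa^+ds=\int\kappa_0^+ds+2\sum q_j|a_j|\ge1+2\sum q_j|a_j| ,$$
with equality if $0\in\Pi$. The minimum defining $\Phi(a,q)$ is attained in $\Pi$, so $\mathcal N(p)=1+\Phi(a,q)$. By inserting periods into support functions, we obtain every $\Pi$ and every $q$ with sum $\rho-1$. Thus the maximum of $\mathcal N(p)$ in this case is $1+\Phi_{\rho-1}$.

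{\it Case 2: $\ell=3$ and $\sum\vartheta_j=4\pi$.} Then $\sum(q_j+1)=\rho+1$ and $\int\kappa^+ds\le2\sum(q_j+1)|a_j|$. Hence $\mathcal N(p)\le\Phi_{\rho+1}$.

For odd $\rho$, both bounds equal $(\rho+1)/2$. For $d\ge1$ and $s=\sqrt{4d^2-1}$, the quantity $\Phi_{2d+1}-d=d/(s(2d+s))$ decreases in $d$. So for even $\rho\ge4$ we have $\Phi_{\rho+1}<1+\Phi_{\rho-1}=C_\rho$. For $\rho=2$, the larger bound is $\Phi_3=2/\sqrt3$. This ratio is attained for $\Delta=\delta_0+\delta_{2\pi/3}+\delta_{4\pi/3}$, where $\sigma_Z=2\pi/\sqrt3$ and $\sigma_U=\pi$ by \cite[Examples 3 and 3$'$]{K1}. This completes the proof.\hfill$\Box$

\section{Proof of Theorem \ref{T4}}

We may assume that $0\notin\Lambda$. Then $\sigma_Z(\Lambda)$ is the type of $W(z)=\prod_\Lambda E(z/\lambda)$. Fix $0<\eta<\operatorname{dist}(\rho,\mathbb Z)$. We have
\begin{equation}\label{tail}
\bigl|\log|E(w)|\bigr|\le C\min\bigl(|w|^{\rho-\eta},|w|^{\rho+\eta}\bigr),\qquad|w|\notin(1/2,2).
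\end{equation}
Hence $V_\theta(z)=\log^+|E(e^{i\theta}/z)|$ is a continuous element of $\mathcal V$, and $\int V_\theta\,d\mu_*=B_\rho<\infty$. If $n_\Lambda(t)\le Ct^\rho$, then \eqref{tail} also gives, for $k\ge2$,
\begin{equation}\label{tail2}
\sum_{\lambda\in\Lambda,\ |\lambda/z|\notin(1/k,k)}\bigl|\log|E(z/\lambda)|\bigr|\le C'k^{-\eta}|z|^\rho .
\end{equation}

Choose points $z_n=r_ne^{i\theta_n}\to\infty$ along which the type of $W$ is realized. We may assume that $\theta_n\to\theta$ and that the radii $r_n$ define a measure $\mu\in\Fr(\Lambda)$. By \eqref{tail2} and Theorem \ref{T2}C,
$$\sigma_Z(\Lambda)\le\lim_{n\to\infty}r_n^{-\rho}\sum_{\lambda\in\Lambda}\log^+|E(z_n/\lambda)|=\int V_\theta\,d\mu\le B_\rho\,\sigma_U(\Lambda).$$

To attain this bound, take the set $\Lambda_1$ from Section \ref{sec-reg}, with $0\notin\Lambda_1$. Its only limit measure is $\mu_*$. Put $R_k=(k!)^3$ and
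$$\Lambda=\bigcup_{k\ge2}\bigl\{\lambda\in\Lambda_1:\ R_k/k<|\lambda|<kR_k,\ \ |E(R_k/\lambda)|>1\bigr\}.$$
The annuli here are disjoint. Since $\Lambda\subset\Lambda_1$, we have $\sigma_U(\Lambda)\le1$. Applying \eqref{tail2} to $\Lambda_1$, we get
$$\frac{\log|W(R_k)|}{R_k^\rho}=\frac1{R_k^\rho}\sum_{\lambda\in\Lambda_1}\log^+|E(R_k/\lambda)|+O(k^{-\eta})\longrightarrow B_\rho .$$
So $\sigma_Z(\Lambda)\ge B_\rho$, and the upper bound forces $\sigma_U(\Lambda)=1$ and $\sigma_Z(\Lambda)=B_\rho$. The smaller ratios come from \eqref{shift}.

Finally, let $\rho<1$. The Riesz measure of $V_0(z)=\log^+|1-1/z|$ is the image of $dt/2\pi$ under the map $t\mapsto1/(1-e^{it})$. By Lemma \ref{L1},
$$B_\rho=\int|z|^\rho d\mu_{V_0}=\frac1{2\pi}\int_0^{2\pi}\frac{dt}{|1-e^{it}|^{\rho}}=\frac{\Gamma(1-\rho)}{\Gamma(1-\rho/2)^2}.$$
\hfill$\Box$

\section{Application to exponential systems in convex domains}\label{sec-exp}

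Let $\rho=1$, let $\Omega$ be a bounded convex domain, and put $\Psi(z)=\sup_{w\in\Omega}\operatorname{Re}(wz)$. Attach to $\Lambda$ the functions $w^je^{\lambda w}$, where $\lambda\in\Lambda$ and $j\ge0$ is less than the multiplicity of $\lambda$. By the Hahn--Banach theorem and P\'olya's theorem on the indicator diagram, this system is complete in the space of holomorphic functions in $\Omega$ exactly when condition (a) of Proposition \ref{P} holds. The proposition therefore gives a criterion for the completeness problem studied in \cite{AG1} and \cite[Sect.~6.3]{Az}, with no assumption on the limit set.

\begin{corollary}
Let $f\not\equiv0$ be an entire function with $\log|f(z)|\le\Psi(z)+o(|z|)$. The exponential system attached to the zeros of $f$ is complete in $\Omega$ if and only if the set $\{z\ne0:\ u(z)=\Psi(z)\}$ is balanced for some $u\in\Fr(f)$.
\end{corollary}

\end{document}
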